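\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{url}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\brac}[1]{\left( #1\right)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\begin{document}

\title{Unit fractions with two shifts of the primes at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloom proved that, for $h\neq 0$, every set of primes of positive relative density has a finite subset $S$ with $\sum_{p\in S}1/(p-h)=1$. We extend this to two shifts simultaneously, by proving a local-global principle for the subset sums of the vectors $(1/(p-h_1),1/(p-h_2))$. In particular the density theorem holds for linear combinations of two shifted reciprocals, subject to the natural sign and congruence conditions. For the summand $p/(p^2-1)$ we show that the reciprocal sum which forces a set of primes up to $N$ to represent $1$ has order exactly $\log^*N$. We also determine which rationals are sums of distinct fractions $1/(p^2-1)$.
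\end{abstract}

\maketitle

Sun \cite[Conjecture 4.1]{Su} conjectured that every positive rational is a sum of distinct fractions $1/(p-1)$ with $p$ prime, and likewise of distinct fractions $1/(p+1)$. Bloom \cite{Bl2} deduced this from a density theorem. For a set of primes $A$ put
\[\overline{d}(A)=\limsup_{N\to\infty}\frac{1}{\log\log N}\sum_{p\in A\cap[1,N]}\frac1p.\]
Then \cite[Theorem 1]{Bl2} says that if $h\neq0$, all primes in $A$ are congruent to $h$ modulo $q$, and $\overline{d}(A)>0$, then $1/q=\sum_{p\in S}1/(p-h)$ for some finite $S\subset A$. The proof rests on the Fourier analytic method of Croot \cite{Cr} and Bloom \cite{Bl1}, which has since been refined by Liu and Sawhney \cite{LS}. More recently Agrawal \cite{Ag} proved the analogue of Sun's conjecture for the Golomb primes, a particular set of relative density zero whose reciprocal sum grows like $\log\log\log N$.

These results treat one shift at a time. Our subject is the following.

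\begin{question}\label{ques}
Can a single finite set of primes $S$, taken from a given dense set, give prescribed values to both $\sum_{p\in S}1/(p-h_1)$ and $\sum_{p\in S}1/(p-h_2)$?
\end{question}

For \emph{infinite} sets of integers and real targets, questions of this type go back to Erd\H{o}s and Straus; see Kova\v{c} \cite{Ko} and Kova\v{c} and Tao \cite{KT}. Those problems are solved by successive approximation, which does not produce finite sums. The method of Croot and Bloom does not apply directly either. It uses the fact that $t/n$ is close to an integer only when $t$ is close to a multiple of $n$, whereas $t_1/(p-h_1)+t_2/(p-h_2)$ can be close to an integer when neither term is.

Throughout, $h_1\neq h_2$ are fixed non-zero integers, and summands are always indexed by primes larger than $\abs{h_1}$ and $\abs{h_2}$. We write
\[\Delta=h_1-h_2,\qquad v_n=\brac{\frac1{n-h_1},\frac1{n-h_2}},\qquad R(n)=\frac{a_1}{n-h_1}+\frac{a_2}{n-h_2},\]
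where $a_1,a_2$ are any fixed rationals with $a_1+a_2>0$. Numerators and denominators are taken in lowest terms.

\begin{theorem}\label{th-dens}
Let $r\in\bbq_{>0}$ and let $A$ be a set of primes. Suppose that for every prime $\ell$ the set
\[A_\ell=\{p\in A:\ell\textrm{ does not divide the numerator of }R(p)/r\}\]
has $\overline{d}(A_\ell)>0$. Then there is a finite $S\subset A$ with $r=\sum_{p\in S}R(p)$.
\end{theorem}

Bloom's theorem is the case $(a_1,a_2)=(1,0)$, $r=1/q$, with every numerator equal to $1$. The hypothesis is necessary if the conclusion is to survive the removal of any set of density zero, since $A\backslash A_\ell$ never represents $r$. When the numerators are pairwise coprime much less than positive density is needed. Let $\log^*N$ be the number of times the logarithm must be applied to $N$ to reach a value at most $1$.

\begin{theorem}\label{th-star}
Let $r\in\bbq_{>0}$. There is $C=C(R,r)$ such that if $N\geq3$ and $A\subset[1,N]$ is a set of primes for which the numerators of $R(p)/r$ are pairwise coprime, and
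\[\sum_{p\in A}\frac1p\geq C\log^*N,\]
then $r=\sum_{p\in S}R(p)$ for some $S\subseteq A$. For $R(p)=p/((p-h_1)(p-h_2))$ and $r=1$, when the coprimality is automatic, this is best possible up to the value of $C$.
\end{theorem}

This too contains Bloom's theorem. It also applies to subsets of positive lower density of the Golomb primes, which the method of \cite{Ag} does not reach.

We turn to Question~\ref{ques} itself. For a prime $\ell$ let $G_\ell\subseteq\bbq_\ell^2$ be the $\bbz_\ell$-span of the $v_\xi$ with $\xi\in\bbz_\ell^\times\backslash\{h_1,h_2\}$. Call $x\in\bbq^2$ \emph{admissible} if $x\in G_\ell$ for every $\ell\mid h_1h_2$. Any non-empty sum $x=\sum_{p\in S}v_p$ is admissible, and $(x_1-x_2)/\Delta=\sum_{p\in S}1/((p-h_1)(p-h_2))$ is positive and bounded. The next theorem is a converse.

\begin{theorem}\label{th-sim}
Let $A$ be a set of primes of positive relative lower density whose reciprocal sum diverges in every reduced residue class. For every $\epsilon>0$ there is $\delta>0$ such that, if $(x_1,x_2)\in\bbq^2$ is admissible, $x_1\geq\epsilon$ and $0<(x_1-x_2)/\Delta<\delta$, then there is a finite $S\subset A$ with
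\[x_1=\sum_{p\in S}\frac1{p-h_1}\qquad\textrm{and}\qquad x_2=\sum_{p\in S}\frac1{p-h_2}.\]
\end{theorem}

For the shifts $\pm1$ every pair is admissible, so the two representations conjectured by Sun can be made with the same primes.

\begin{corollary}\label{cor-sun}
For every $\epsilon>0$ there is $\delta>0$ such that, for all rationals $x_1\geq\epsilon$ and $x_2\in(x_1-\delta,x_1)$, some finite set of primes $S$ has $\sum_{p\in S}1/(p-1)=x_1$ and $\sum_{p\in S}1/(p+1)=x_2$.
\end{corollary}

Subtracting the two sums leads to an analogue of Graham's description \cite{Gr} of the sums of distinct reciprocals of squares.

\begin{corollary}\label{cor-graham}
Let $\sigma=\sum_{p\geq5}1/(p^2-1)=0.0933\ldots$. A positive rational is a finite sum of distinct fractions $1/(p^2-1)$, with $p$ prime, if and only if it lies in
\[[0,\sigma)\cup[\tfrac18,\tfrac18+\sigma)\cup[\tfrac13,\tfrac13+\sigma)\cup[\tfrac{11}{24},\tfrac{11}{24}+\sigma).\]
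\end{corollary}
\begin{proof}
The primes $2$ and $3$ contribute $1/3$ and $1/8$. So the condition is necessary, and it remains to represent each rational $r\in(0,\sigma)$ using primes $p\geq5$. Put $c_p=1/(p^2-1)$ and $\sigma_p=\sum_{p'>p}c_{p'}$. Then $c_p<\sigma_p$ for all $p\geq5$. For $p\leq13$ the terms with $p'\leq23$ already show this. For $p\geq17$ there are at least four primes $p'\in(p,2p)$ by \cite{Ra}, and each has $c_{p'}>c_p/4$.

Run through the primes $p\geq5$ in order, subtracting $c_p$ from what remains of $r$ whenever the result is positive. By induction the remainder after stage $p$ lies in $(0,\sigma_p)$, and hence infinitely many primes are skipped. Stop at a large skipped prime $p$, where the remainder $r'$ is at most $c_p$. Corollary~\ref{cor-sun} with $(x_1,x_2)=(1,1-2r')$ gives $r'=\sum_{p'\in S}c_{p'}$. Every $p'\in S$ is at least $p$, and so has not yet been used.
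\end{proof}

All three theorems come from one local-global principle. It says that, after a thin set of primes is discarded, a point which is an integer combination of the $v_p$, and also a real combination with coefficients safely inside $[0,1]$, is a subset sum. Let $G(F)$ be the group generated by $\{v_p:p\in F\}$.

\begin{theorem}\label{th-lg}
There is $N_0=N_0(h_1,h_2)$ such that every set of primes $A$ has a subset $A^*$ with the following properties.
\begin{enumerate}
\item For every power of two $N\geq N_0$,
\[\abs{(A\backslash A^*)\cap(N,2N]}\leq\frac{2N}{\log N(\log\log N)^2}.\]
In particular $\sum_{p\in A\backslash A^*}1/p\ll_{h_1,h_2}1$.
\item Let $F=A^*\cap(X,X']$ be non-empty, where $X,X'$ are powers of two, and suppose that $\log\log p'\leq(\log p)^{1/8}$ for consecutive elements $p<p'$ of $F$. If $x\in G(F)$ and
\[x=\sum_{p\in F}\lambda_pv_p\qquad\textrm{with}\qquad\frac1{\log p}\leq\lambda_p\leq1-\frac1{\log p},\]
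then $x=\sum_{p\in S}v_p$ for some $S\subseteq F$. Moreover $G(F)\supseteq\gamma\bbz^2$ for some $0<\gamma\leq(\max F)^{-6}$.
\end{enumerate}
\end{theorem}

The main new ingredient is an inverse theorem, Proposition~\ref{prop-inv}. Roughly, it says that if $t\cdot v_n$ is very close to an integer for many $n$, then $t_1$ and $t_2$ are congruent to rationals of small height modulo many primes. To prove it we find short exact relations among the $v_n$ in which a prime $\ell$ occurs in the denominators of just two coefficients.

Several ideas in the proof come from elsewhere. The relations arise from walks in a graph whose vertices are integers dilated by lists of primes. Dilation graphs were used to study binary correlations by Tao \cite{Ta} and by Helfgott and Radziwi\l\l\ \cite{HeRa}, and versions with long lists of primes appear in \cite{OA}. We need none of their spectral estimates. Instead we find a cycle on which some colour occurs exactly once, in the spirit of the work on Kikuchi graphs in \cite{HKMMS}. The Fourier analytic framework, including the pruning and the treatment of the major arc, follows \cite{Cr,Bl1,LS}. Different scales are joined through a common divisor of their least common multiples, as they are in \cite{Ag}.

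We expect Theorem~\ref{th-lg} to have an analogue for any number of shifts, but have not been able to prove this. With three shifts the graph becomes a hypergraph, and walks no longer give relations.

Section~\ref{sec-ded} deduces Theorems~\ref{th-dens}--\ref{th-sim} from Theorem~\ref{th-lg}. Section~\ref{sec-lg} proves Theorem~\ref{th-lg} assuming the inverse theorem and two sieve lemmas, which are established in Sections~\ref{sec-inv} and~\ref{sec-nt} respectively. Implied constants may always depend on $h_1$, $h_2$, $R$ and $r$.

\section{Proofs of Theorems~\ref{th-dens}, \ref{th-star} and \ref{th-sim}}\label{sec-ded}

For an integer $n$ we abbreviate $n_i=n-h_i$, so that $n_2=n_1+\Delta$. We have
\begin{equation}\label{eq-det}
\det(v_n,v_{n'})=\frac{\Delta(n'-n)}{n_1n_2n_1'n_2'}.
\end{equation}
Hence if $n\neq n'$ are at most $M$, then any $x\in\bbr^2$ is a combination of $v_n$ and $v_{n'}$ with coefficients $O(M^4\abs{x})$. We first record a one-dimensional form of Theorem~\ref{th-lg}.

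\begin{proposition}\label{prop-one}
Let $X<X'$ be sufficiently large powers of two with $\log\log X'\leq(\log X)^{1/8}$. Let $F=A^*\cap(X,X']$ and suppose that $\sum_{p\in F}R(p)\geq2$. If $\rho\in[(\log X)^{-1/2},1]$ lies in the group generated by $\{R(p):p\in F\}$, then $\rho=\sum_{p\in S}R(p)$ for some $S\subseteq F$.
\end{proposition}
\begin{proof}
Let $a=(a_1,a_2)$ and $\lambda=\rho/\sum_{p\in F}R(p)$. The sum is $O((\log X)^{1/8})$, so $2/\log X\leq\lambda\leq1/2$. Choose $x\in G(F)$ with $a\cdot x=\rho$. Then $x-\lambda\sum_{p\in F}v_p$ is orthogonal to $a$. By adding to $x$ an element of $\gamma\bbz^2$ orthogonal to $a$ we can make this difference $O((\max F)^{-6})$. By \eqref{eq-det} we then have $x=\sum_{p\in F}\lambda_pv_p$ with $\lambda_p=\lambda+O(X^{-2})$. Apply Theorem~\ref{th-lg} and take the scalar product with $a$.
\end{proof}

The group in Proposition~\ref{prop-one} is $(u/Q)\bbz$, where $u$ is the greatest common divisor of the numerators of the $R(p)$ and $Q$ is the least common multiple of their denominators. In the next two proofs we divide $R$ by $r$, and so assume that $r=1$. By symmetry we may assume that $a_1\neq0$.

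\begin{proof}[Proof of Theorem~\ref{th-dens}]
Consider first any set of primes $B$ with $\overline{d}(B)>0$. There are arbitrarily large powers of two $X'$ with $\sum_{p\in B\cap[1,X']}1/p\gg_B\log\log X'$. Let $X$ be the least power of two with $\log X\geq(\log\log X')^8$, and let $F=B^*\cap(X,X']$. Then $\sum_{p\in F}1/p\gg_B\log\log X'$. So Proposition~\ref{prop-one} applies to $F$, and some interval $(N,2N]$ with $N\geq X$ contains $\gg_BN/\log N$ elements of $F$.

The numerator of $R(p)$ divides $bp+c$, for fixed integers $b>0$ and $c$. If $u$ is the greatest common divisor of these numerators over $F$, then $F$ lies in one residue class modulo $u/(u,b)$. This gives $u\ll_B\log N$ trivially, and then $u\ll_B1$ by the Brun--Titchmarsh inequality. Passing to a subsequence of the $X'$, we may assume that $u=u(B)$ is constant. Also, every large prime factor of $p-h_1$ divides the denominator of $R(p)$. So by Lemma~\ref{lem-sieve} below, the primes up to $X$ which divide none of these denominators have reciprocal sum at most some $C(B)$.

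Apply this with $B=A_2$, and then with $B=A_\ell$ for each prime $\ell\mid u(A_2)$. We obtain sets $B_1,\ldots,B_m\subseteq A$ for which the integers $u_j=u(B_j)$ have greatest common divisor $1$. Choose $w_0$ so that every integer $w>w_0$ is of the form $\sum c_ju_j$ with integers $c_j\geq1$. Choose $w_1$ so that the primes in $(w_0,w_1]$ have reciprocal sum greater than $\sum C(B_j)$. Finally choose disjoint sets $F_j\subset B_j$ as above, each with $X$ large in terms of $w_1$.

Some prime $w\in(w_0,w_1]$ divides a denominator from every $F_j$. Write $w=\sum c_ju_j$. By Proposition~\ref{prop-one} there is $S_j\subseteq F_j$ with $\sum_{p\in S_j}R(p)=c_ju_j/w$, and we take $S=\bigcup S_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-star}]
Let $X_0$ be a large power of two, and let $X_{j+1}$ be the largest power of two with $\log\log X_{j+1}\leq(\log X_j)^{1/8}$. Then $X_{j+2}\geq e^{X_j}$, so $O(\log^*N)$ of the intervals $(X_j,X_{j+1}]$ cover $(X_0,N]$. If $C$ is large then some $F=A^*\cap(X_j,X_{j+1}]$ has $\sum_{p\in F}R(p)\geq2$. As the numerators are coprime, the group generated by these $R(p)$ contains $1$, and Proposition~\ref{prop-one} gives the first claim.

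Now let $R(p)=p/((p-h_1)(p-h_2))$ and let $y_1$ be large. Given $y_j$, put $M_j=72\prod_{5\leq\ell\leq y_j}\ell$, the product being over primes. Choose a reduced class modulo $M_j$ which differs from $h_1$ and $h_2$ modulo $8$, modulo $9$, and modulo each prime $5\leq\ell\leq y_j$. By the Siegel--Walfisz theorem, the primes of this class in $(\exp M_j,\exp\exp M_j]$ have reciprocal sum at least $1$. Choose a set $F_j$ of them with $\sum_{p\in F_j}R(p)\in[1/300,1/200]$, and put $y_{j+1}=2\exp\exp M_j$. The union $A$ of those $F_j$ which lie in $[1,N]$ has reciprocal sum $\gg\log^*N$ for large $N$.

Suppose that $S\subseteq A$ and $\sum_{p\in S}R(p)=1$. Let $F_j$ be the last set meeting $S$, and let $\rho=\sum_{p\in S\cap F_j}R(p)$. The denominator of $1-\rho$ has no prime factor above $y_j$, so by the choice of residue class it divides $144$. This is impossible, as $0<\rho\leq1/200$.
\end{proof}

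\begin{proof}[Proof of Theorem~\ref{th-sim}]
Put $s=(x_1-x_2)/\Delta$ and $g(p)=(p-h_1)(p-h_2)$. Since $A^*$ has positive relative lower density,
\[\Sigma(X):=\sum_{p\in A^*,\,p>X}\frac1{g(p)}\asymp_A\frac1{X\log X}.\]
Let $X$ be the largest power of two with $\Sigma(X)\geq4s$. Then $s\asymp_A1/(X\log X)$, and $X\to\infty$ as $\delta\to0$. Let $X_1=X\log X$ and $F=A^*\cap(X,X']$, where $X'$ is a power of two which is large in terms of $x$. The gap condition of Theorem~\ref{th-lg} holds when $X$ is large.

We first find the real coefficients. On $F\cap(X,X_1]$ put $\lambda_p^-=1/\log p$ and $\lambda_p^+=1/2$. The sums $\sum_{X<p\leq X_1}1/p$ and $\sum_{p>X}1/(p\log p)$ are $o(1)$, while $\sum_{p\in A^*}1/p$ diverges. So both systems can be extended to $F$, with values in $[1/\log p,1/2]$, in such a way that $\sum\lambda_p^\pm/(p-h_1)=x_1$. Then
\[\sum_{p\in F}\frac{\lambda_p^-}{g(p)}\leq\frac{\Sigma(X)}{\log X}+\Sigma(X_1)<s<\frac{\Sigma(X)-\Sigma(X_1)}2\leq\sum_{p\in F}\frac{\lambda^+_p}{g(p)},\]
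and a convex combination $\lambda$ of $\lambda^-$ and $\lambda^+$ has $\sum\lambda_pv_p=x$.

It remains to show that $x\in G=G(A^*\cap(X,\infty))$, for then $x\in G(F)$ once $X'$ is large. It is enough that $x$ lies in the $\bbz_\ell$-span of $G$ for every prime $\ell$. This span is an open, and hence closed, subgroup of $\bbq_\ell^2$. As $A^*$ has infinitely many elements in every reduced class, the span contains $G_\ell$. If $\ell\mid h_1h_2$ then $x\in G_\ell$ by hypothesis. Otherwise, for each $j$, the vectors $\ell^{m-j}v_{h_i+\ell^m}\in G_\ell$ tend to $\ell^{-j}$ times the $i$th basis vector as $m\to\infty$, so the span is all of $\bbq_\ell^2$.
\end{proof}

\section{Proof of Theorem~\ref{th-lg}}\label{sec-lg}

From now on $N$ is large in terms of $h_1$ and $h_2$, and
\begin{gather*}
L=\log N,\qquad k=5000,\qquad \eta=\exp(-L^{1/2}),\qquad K=\exp(L^{3/4}),\\
y=\exp((\log L)^3),\qquad z=\exp((\log L)^{3k+6}).
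\end{gather*}
Thus $y$ exceeds any fixed power of $L$, while $\log z=L^{o(1)}$. We write $\norm{\cdot}$ for the distance to the nearest integer, and $\mu(\mathcal{Q})=\sum_{\ell\in\mathcal{Q}}1/\ell$ for a set of primes $\mathcal{Q}$. We will often use that a non-zero integer of size $N^{O(1)}$ has $O(L)$ prime factors, so that those exceeding $y$ have $\mu\ll L/y$.

\subsection{The ingredients}
Call $n\in(N,2N]$ \emph{regular} if, for $i=1,2$,
\begin{enumerate}
\item[(R1)] every prime power dividing $n_i$ is at most $N/K$,
\item[(R2)] $n_i$ has at most $L^3$ divisors, and
\item[(R3)] $n_i$ has at least $k+1$ distinct prime factors in $(y,z]$.
\end{enumerate}

\begin{lemma}\label{lem-sieve}
Let $i\in\{1,2\}$, let $d$ be $1$ or a prime at most $N^{1/2}$, and let $\mathcal{Q}$ be a set of primes at most $N$ with $d\notin\mathcal{Q}$. The number of primes $n\in(N,2N]$ such that $n_i$ is divisible by $d$, but by no member of $\mathcal{Q}$, is $\ll e^{-\mu(\mathcal{Q})}N/(dL)$.
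\end{lemma}

\begin{lemma}\label{lem-reg}
All but $O(N/(L(\log L)^3))$ primes in $(N,2N]$ are regular.
\end{lemma}

The height of a rational is the larger of the absolute values of its numerator and denominator. For rationals $t,\tau$ we write $t\equiv\tau\pmod\ell$ if $\ell$ divides the numerator of $t-\tau$. Let $t\in\bbz$ and let $\mathcal{U}$ be a set of primes in $(y,z]$. We say that $\tau\in\bbq$ is \emph{$D$-popular for $t$ on $\mathcal{U}$} if it has height at most $N^4$ and
\[\mu(\{\ell\in\mathcal{U}:t\equiv\tau\pmod\ell\})\geq L^{-D}.\]
If $\mathcal{U}$ is not mentioned it is the set of all primes in $(y,z]$.

\begin{lemma}\label{lem-pop}
If $D\leq1100$ then fewer than $L^{D+1}$ rationals are $D$-popular for a given $t$.
\end{lemma}
\begin{proof}
The sets of primes belonging to distinct $\tau,\tau'$ meet only in divisors of the numerator of $\tau-\tau'$. So the union of $\lceil L^{D+1}\rceil$ such sets would have $\mu\geq L-O(L^{2D+3}/y)$, whereas the primes up to $z$ have $\mu\leq\log L$.
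\end{proof}

The following observation produces such congruences. Let $t\in\bbz^2$ and $\tau\in\bbq^2$, and let $\ell>y$ be a prime which divides $n_i$ but not the denominator of $\tau_{3-i}$. Then $\ell\nmid n_{3-i}$, and multiplying by $n_i$ shows that
\begin{equation}\label{eq-obs}
(t-\tau)\cdot v_n\in\bbz\quad\Longrightarrow\quad t_i\equiv\tau_i\pmod\ell.
\end{equation}

We can now state the inverse theorem. Let $\mathcal{U}_i(Y)$ be the set of primes in $(y,z]$ which divide $n_i$ for some $n\in Y$. Given $t$, write $t\cdot v_n=\kappa_n+\theta_n$ with $\kappa_n\in\bbz$ and $\theta_n\in(-1/2,1/2]$.

\begin{proposition}\label{prop-inv}
Let $10\leq C\leq110$ and $t\in\bbz^2$. Let $Y\subseteq(N,2N]$ be a non-empty set of integers with $\abs{\theta_n}\leq\exp(-L^{1/3})$ for all $n\in Y$. Suppose that for $i=1,2$ and $n\in Y$ we are given a factorisation $n_i=d_i(n)m_i(n)$, where $m_i(n)$ is a product of $k$ distinct primes in $(y,z]$, and that
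\[\sum_{d\in d_i(Y)}\frac Nd\leq L^C\abs{Y}\qquad(i=1,2).\]
Then there are $n\in Y$ and $\tau\in\bbq^2$ such that $\theta_n=\tau\cdot v_n$ and, for $i=1,2$, the number $\tau_i$ is $10C$-popular for $t_i$ on $\mathcal{U}_i(Y)$.
\end{proposition}

Note that $Y$ need not be dense. This will matter in the second of our two applications.

\subsection{Pruning}
A \emph{core} at scale $N$ is a set $A$ of at least $N/(L(\log L)^2)$ regular primes in $(N,2N]$ such that, for $i=1,2$,
\begin{enumerate}
\item[(C1)] if $d\mid n_i$ for some $n\in A$, then $d\mid n_i$ for at least $N/(dL^3)$ elements $n\in A$,
\item[(C2)] if $\ell\in\mathcal{U}_i(A)$, then $\ell\mid n_i$ for at least $N/(\ell L^{1.1})$ elements $n\in A$, and
\item[(C3)] $G(A\backslash E)=G(A)$ whenever $\abs{E}\leq K^{1/2}$.
\end{enumerate}
We write $Q_i$ for the least common multiple of the $n_i$ with $n\in A$. For any set $A$ of regular primes, (R1) and the prime number theorem give
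\begin{equation}\label{eq-Q}
Q_1Q_2\leq\exp(3N/K).
\end{equation}
By Lemma~\ref{lem-sieve}, if $A$ is a core and $F\subseteq A$ has $\abs{F}\geq\abs{A}/10$, then
\begin{equation}\label{eq-miss}
\mu(\{\ell\leq N:\ell\nmid n_i\textrm{ for all }n\in F\})\leq2\log\log L+O(1).
\end{equation}

\begin{lemma}\label{lem-core}
From any set of primes in $(N,2N]$ one can remove at most $2N/(L(\log L)^2)$ elements so as to leave either a core or the empty set.
\end{lemma}
\begin{proof}
Remove the primes which are not regular. Then, as long as at least $N/(L(\log L)^2)$ elements remain and one of (C1)--(C3) fails, remove the elements with $d\mid n_i$, or those with $\ell\mid n_i$, or the set $E$, as the case may be. Each pair $(i,d)$ or $(i,\ell)$ is used at most once, so the first two kinds of step cost $O(N/L^2+N\log L/L^{1.1})$ in total. A step of the third kind at least doubles the covolume of the lattice $G(A)$, which stays between $\exp(-3N/K)$ and $1$ by \eqref{eq-det} and \eqref{eq-Q}. These steps therefore cost $O(N/K^{1/2})$. If the process does not end in a core, remove everything that is left.
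\end{proof}

\subsection{Large Fourier coefficients}
The next proposition says that a frequency which almost annihilates most of a core is close to one which annihilates most of it exactly. It is essential that the exceptional set grows by only a constant factor.

\begin{proposition}\label{prop-str}
Let $A$ be a core and $t\in\bbz^2$. Suppose that $B=\{n\in A:\norm{t\cdot v_n}>\eta\}$ has at most $NL^{-109}$ elements. Then there are a decomposition $t=\chi+\tau$, an integer $1\leq u\leq L^2$ with $u\chi\in\bbz^2$, and a set $E\subseteq A$ with $\abs{E}\leq5\abs{B}$, such that
\begin{enumerate}
\item $\abs{\tau\cdot v_n}\leq\eta L^2$ for all real $n\in[N,2N]$, and
\item if $n\in A\backslash E$ then $\chi\cdot v_n\in\bbz$, and $n_i\mid u\chi_i$ for $i=1,2$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: finding $\tau$.} Call $n\in A\backslash B$ \emph{linear} if $\theta_n=\tau(n)\cdot v_n$ for some vector $\tau(n)$ whose coordinates $\tau_i(n)$ are $1100$-popular for $t_i$, and fix such a vector for each linear $n$. Since $\sum_{d\leq3N}N/d\leq2NL$, Proposition~\ref{prop-inv} with $C=110$ shows that any subset of $A\backslash B$ of size at least $2NL^{-109}$ contains a linear element. Hence all but at most $3NL^{-109}$ elements of $A$ are linear.

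Let $\mathcal{E}$ be the set of primes above $y$ which divide the denominator of one of these popular values, or the numerator of the difference of two distinct ones. By Lemma~\ref{lem-pop} we have $\mu(\mathcal{E})\leq y^{-1/2}$. By \eqref{eq-obs}, for linear $n$ and $n'$,
\begin{equation}\label{eq-sep}
\textrm{if a prime }\ell>y\textrm{ outside }\mathcal{E}\textrm{ divides }n_i\textrm{ and }n_i'\textrm{, then }\tau_i(n)=\tau_i(n').
\end{equation}
The primes in $(y,N]$ have $\mu\sim\log L$. So by \eqref{eq-miss} and \eqref{eq-sep}, the linear elements cannot be divided according to the value of $\tau_i(n)$ into two sets each of size at least $\abs{A}/10$. It follows that for each $i$ one value $\tau_i$ is taken at least $3\abs{A}/4$ times. Put $\tau=(\tau_1,\tau_2)$ and $\chi=t-\tau$. The set $F$ of linear $n$ with $\tau(n)=\tau$ has $\abs{F}\geq\abs{A}/2$.

\emph{Step 2: the size and denominator of $\tau$.} On $F$ the function
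\[n_1n_2(\tau\cdot v_n)=(\tau_1+\tau_2)n_1+\Delta\tau_1\]
equals $n_1n_2\theta_n$, which is an integer of size $O(\eta N^2)$. Two elements of $F$ are at least $NL^{-1.1}$ apart, and this gives (1). Two elements of $F$ differ by some $1\leq g\leq L^{1.1}$. This gives $g(\tau_1+\tau_2)\in\bbz$, and then $g\Delta\tau\in\bbz^2$. Put $s=g\Delta\chi\in\bbz^2$ and $u=g\Delta^2$. Then $u\chi=\Delta s$, and
\begin{equation}\label{eq-s}
\norm{s\cdot v_n}\leq\eta L^4\qquad(n\in A\backslash B).
\end{equation}

\emph{Step 3: no non-zero rational is $100$-popular for $s_i$ on $\mathcal{U}_i(A)$.} Let $\mathcal{B}$ be the set of $\ell\in\mathcal{U}_i(A)\backslash\mathcal{E}$ with $\ell\nmid s_i$. Let $\mathcal{Q}$ be the set of primes in $(y,N]\backslash\mathcal{E}$ which divide $n_i$ for some $n\in F$, so that $\mu(\mathcal{Q})\geq\frac12\log L$ by \eqref{eq-miss}.

If $\ell\in\mathcal{B}$ then $t_i\not\equiv\tau_i\pmod\ell$. By \eqref{eq-obs}, every linear $n$ with $\ell\mid n_i$ therefore has $\tau_i(n)\neq\tau_i$. In particular $\ell\notin\mathcal{Q}$, and by \eqref{eq-sep} such an $n_i$ has no prime factor in $\mathcal{Q}$. By Lemma~\ref{lem-sieve} there are $O(N/(\ell L^{3/2}))$ such $n$. So by (C2) at least $N/(2\ell L^{1.1})$ elements $n\in A$ with $\ell\mid n_i$ are not linear. Each $n_i$ has at most $L$ distinct prime factors, and summing over $\ell$ gives $\mu(\mathcal{B})\leq L^{-106}$.

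Now if $\sigma\neq0$ has height at most $N^4$, then any $\ell\in\mathcal{U}_i(A)$ with $s_i\equiv\sigma\pmod\ell$ lies in $\mathcal{B}\cup\mathcal{E}$ or divides the numerator of $\sigma$. These primes have $\mu<L^{-100}$, as claimed.

\emph{Step 4: the exceptional set.} Let $Y_i=\{n\in A:n_i\nmid\Delta s_i\}$. We claim that $\abs{Y_i}\leq2\abs{B}$ for $i=1,2$. Suppose not, and assume by symmetry that $\abs{Y_1}\geq\abs{Y_2}$.

For $n\in Y_i$ choose a prime which divides $n_i$ to a higher power than it divides $\Delta s_i$. By (R3) we can write $n_i=d_i(n)m_i(n)$, where $m_i(n)$ is a product of $k$ distinct primes in $(y,z]$ other than the chosen one. Then $d_i(n)\nmid\Delta s_i$, so every $n'\in A$ with $d_i(n)\mid n'_i$ lies in $Y_i$. By (C1) and (R2),
\begin{equation}\label{eq-deg}
\sum_{d\in d_i(Y_i)}\frac Nd\leq L^3\sum_{d\in d_i(Y_i)}\#\{n\in A:d\mid n_i\}\leq L^6\abs{Y_1}.
\end{equation}
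As $\abs{Y_1}>2\abs{B}$, one of the sets $(Y_1\cap Y_2)\backslash B$ and $Y_1\backslash(Y_2\cup B)$ has more than $\abs{Y_1}/4$ elements. Call it $Y$.

In the first case \eqref{eq-s} and \eqref{eq-deg} allow us to apply Proposition~\ref{prop-inv} to $s$ and $Y$, with $C=10$. By Step 3 the vector it produces is zero, so $s\cdot v_n\in\bbz$ for some $n\in Y$. Then $n_1\mid s_1n_2$, and so $n_1\mid\Delta s_1$, contradicting $n\in Y_1$.

In the second case, by \eqref{eq-deg}, there is $d$ such that at least $L^{-7}N/d$ elements $n\in Y$ have $d_1(n)=d$. For these $n$ we have $\norm{\Delta s_1/n_1}=\norm{\Delta s\cdot v_n}\ll\eta L^4$. So $\Delta s_1\equiv\sigma_n\pmod{n_1}$ for an integer $\sigma_n$ with $0<\abs{\sigma_n}\leq\eta L^5N$. Since $d\gg N/z^k$ this bound is less than $d/2$, and so all the $\sigma_n$ have one value $\sigma$. Thus every prime factor $\ell$ of $m_1(n)$ has $s_1\equiv\sigma/\Delta\pmod\ell$. By Step 3, at most $3L^{-100}N/d$ integers $m\leq3N/d$ have such a factor in $\mathcal{U}_1(A)$. This is again a contradiction, and the claim follows.

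Put $E=B\cup Y_1\cup Y_2$. If $n\in A\backslash E$ then $n_i\mid u\chi_i$ for $i=1,2$, so $\chi\cdot v_n\in\frac1u\bbz$. Also $\norm{\chi\cdot v_n}\leq2\eta L^2<1/u$, so $\chi\cdot v_n\in\bbz$.
\end{proof}

\subsection{A single scale}
\begin{proposition}\label{prop-block}
Let $A$ be a core. If $x\in G(A)$ and $x=\sum_{n\in A}\lambda_nv_n$ with $L^{-2}\leq\lambda_n\leq1-L^{-2}$, then $x=\sum_{n\in S}v_n$ for some $S\subseteq A$.
\end{proposition}
\begin{proof}
Put each $n\in A$ into $S$ independently with probability $\lambda_n$. With $e(\theta)=e^{2\pi i\theta}$, let
\[\Phi(t)=\mathbb{E}\,e\Big(t\cdot\Big(\sum_{n\in S}v_n-x\Big)\Big)=\prod_{n\in A}e(-\lambda_nt\cdot v_n)\big(1-\lambda_n+\lambda_ne(t\cdot v_n)\big).\]
As $x\in G(A)$, this is periodic under the dual lattice $\Lambda=\{t\in\bbr^2:t\cdot G(A)\subseteq\bbz\}$, which contains $Q_1\bbz\times Q_2\bbz$. The mean of $\Phi$ over $\bbr^2/\Lambda$ is the probability that $\sum_{n\in S}v_n=x$. So it suffices to show that the Lebesgue integral of $\Phi$ over $\bbr^2/\Lambda$ has positive real part. The inequality $\abs{1-\lambda+\lambda e(\theta)}\leq\exp(-8\lambda(1-\lambda)\norm{\theta}^2)$ gives
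\begin{equation}\label{eq-Phi}
\abs{\Phi(t)}\leq\exp\Big(-L^{-2}\sum_{n\in A}\norm{t\cdot v_n}^2\Big).
\end{equation}

Let $M(t)=\max_{N\leq n\leq2N}\abs{t\cdot v_n}$ and $\mathfrak{M}=\{t\in\bbr^2:M(t)\leq1/4\}$. By \eqref{eq-det}, $\mathfrak{M}$ has area $O(N^3)$ and injects into $\bbr^2/\Lambda$. Since $n_1n_2(t\cdot v_n)$ is a polynomial in $n$ of degree at most one, we have $\abs{t\cdot v_n}\geq L^{-2}M(t)$ for all but $O(N/L^2)$ integers $n\in(N,2N]$, and so for at least half of $A$. Hence $\abs{\Phi(t)}\leq\exp(-N^{1/6})$ when $N^{-2/5}\leq M(t)\leq1/4$. When $M(t)\leq N^{-2/5}$, Taylor expansion gives
\[\Phi(t)=\exp\Big(-2\pi^2\sum_{n\in A}\lambda_n(1-\lambda_n)(t\cdot v_n)^2+O(N^{-1/5})\Big).\]
This has positive real part, and is $1+o(1)$ on $[0,1]^2$. Therefore $\mathrm{Re}\int_{\mathfrak{M}}\Phi\geq1/2$.

We now show that the rest of $\bbr^2/\Lambda$ contributes $o(1)$. Let $b(t)$ be the number of $n\in A$ with $\norm{t\cdot v_n}>\eta/2$. By \eqref{eq-Phi} we have $\abs{\Phi(t)}\leq\exp(-\eta^3b(t))$. By \eqref{eq-Q}, the points with $b(t)>NL^{-109}$ contribute at most $\exp(3N/K-\eta^3NL^{-109})=o(1)$.

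Suppose that $b(t)=b\leq NL^{-109}$. Rounding $t$ to an integer vector changes each $t\cdot v_n$ by $O(1/N)$. Applying Proposition~\ref{prop-str} to the rounded vector, we get $t\in\chi+\mathfrak{M}$, with $\chi$, $u$ and $E$ as there and $\abs{E}\leq5b$. If $5b\leq K^{1/2}$ then $\chi\in\Lambda$ by (C3), and $t$ has already been counted.

For larger $b$ we count the possible $\chi$. Suppose that a prime power exactly divides $Q_i$ but does not divide $u\chi_i$. By (C1) and (R1) it divides $n_i$ for at least $K/L^3$ elements $n\in A$, all of which lie in $E$. So there are at most $5bL^4/K$ such prime powers, and hence at most $N^{10bL^4/K}$ possibilities for $u\chi_i$ modulo $Q_i$. Given $u$ and these two residues, there are at most $u^2$ possibilities for $\chi$ modulo $\Lambda$. The remaining contribution is therefore
\[\ll\sum_{b>K^{1/2}/5}N^3L^6\exp\brac{20bL^5/K-\eta^3b}=o(1).\qedhere\]
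\end{proof}

\subsection{Joining the scales}
\begin{lemma}\label{lem-link}
Let $A$ and $A'$ be cores, possibly equal, at scales $N\leq N'$ with $\log\log N'\leq2L^{1/8}$. Then $G(A)\cap G(A')\supseteq\gamma\bbz^2$ for some $0<\gamma\leq(2N')^{-6}$.
\end{lemma}
\begin{proof}
Let $H=\{\xi:(\xi,0)\in G(A)\}$, and fix distinct $n,n'\in A$. For every $m\in A$ we have $n_2v_n-m_2v_m=(\Delta/n_1-\Delta/m_1,0)$. Taking $m=n'$ and clearing denominators shows that the integer $c=\Delta(n'-n)$ lies in $H$. Hence $H$ contains $\Delta c-cn_1(\Delta/n_1-\Delta/m_1)=c\Delta n_1/m_1$ for all $m\in A$, and so it contains $c\Delta n_1/Q_1$. By this and the symmetric argument, $G(A)$ contains $(e_1/Q_1,0)$ and $(0,e_2/Q_2)$ for some integers $1\leq e_i\leq N^3$. Define $e_i'$ and $Q_i'$ in the same way for $A'$. Then both groups contain $\gamma\bbz^2$, where $\gamma=e_1e_2e_1'e_2'/Q_0$ and $Q_0=\gcd(Q_1,Q_2,Q_1',Q_2')$.

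By \eqref{eq-miss}, the primes up to $N$ which do not divide $Q_0$ have
\[\mu\leq4\log\log L+4\log\log\log N'+O(1)\leq(\tfrac12+o(1))\log L.\]
The primes in $(\exp(L^{1/3}),N]$ have $\mu\sim\frac23\log L$. So those among them which divide $Q_0$ have $\mu\geq1$, and therefore number at least $\exp(L^{1/3})\geq(\log N')^2$. Thus $\gamma\leq(N')^{12}2^{-(\log N')^2}$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-lg}]
Apply Lemma~\ref{lem-core} to $A\cap(N,2N]$ for each power of two $N\geq N_0$, and let $A^*$ be the union of the resulting cores. This gives (1).

In (2), the set $F$ is a union of cores $F_1,\ldots,F_m$ at scales $N_1<\cdots<N_m$, and Lemma~\ref{lem-link} applies to each consecutive pair. Applied to $F_m$ and itself, it gives the last assertion. Write $x=\sum g_j$ with $g_j\in G(F_j)$, and put $f_j=\sum_{p\in F_j}\lambda_pv_p$. For $j=1,\ldots,m-1$ in turn, transfer an element of $G(F_j)\cap G(F_{j+1})$ from $g_j$ to $g_{j+1}$ so as to make
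\[\Big\lvert\sum_{i\leq j}(g_i-f_i)\Big\rvert\leq N_{j+1}^{-6}.\]
Since $\sum_{i\leq m}(g_i-f_i)=0$, we now have $\abs{g_j-f_j}\leq2N_j^{-6}$ for every $j$. By \eqref{eq-det}, $g_j$ is a combination of the $v_p$ with $p\in F_j$, with coefficients $\lambda_p+O(N_j^{-2})$. By Proposition~\ref{prop-block} it is the sum of $v_p$ over some $S_j\subseteq F_j$, and we take $S=\bigcup S_j$.
\end{proof}

\section{Proof of Proposition~\ref{prop-inv}}\label{sec-inv}

List the prime factors of each $m_i(n)$ in increasing order, and classify $n\in Y$ by the intervals $(2^j,2^{j+1}]$ in which these $2k$ primes lie. There are $L^{o(1)}$ classes, and we replace $Y$ by the largest. We may then identify $m_i(n)$ with a point of
\[\Omega_i=\mathcal{P}_{i,1}\times\cdots\times\mathcal{P}_{i,k},\]
where each $\mathcal{P}_{i,j}$ is the set of all primes in a dyadic interval contained in $[y/2,2z]$. Put $V_i=d_i(Y)$ and $\alpha=L^{-C-1}$. Since $\abs{\Omega_i}\leq m_i(n)\leq3N/d_i(n)$, the hypothesis gives
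\begin{equation}\label{eq-alpha}
\alpha\abs{V_i}\abs{\Omega_i}\leq\abs{Y}\leq\abs{V_i}\abs{\Omega_i}.
\end{equation}
Write $\mathcal{P}=\mathcal{P}_{1,1}$ and $\Omega_1=\mathcal{P}\times\Omega_1'$. The \emph{label} of $n$ is the first coordinate of $m_1(n)$.

\subsection{Chains}
A \emph{chain} is a quadruple $(n^{(0)},n^{(1)},n^{(2)},n^{(3)})\in Y^4$ such that
\[d_1(n^{(0)})=d_1(n^{(1)}),\qquad d_2(n^{(1)})=d_2(n^{(2)}),\qquad d_1(n^{(2)})=d_1(n^{(3)}),\]
and such that $n^{(0)}$ and $n^{(3)}$ have the same label $\ell$, which we call the label of the chain. Its \emph{start} is $d_2(n^{(0)})$, and its \emph{input} is
\[\big(m_2(n^{(0)}),\,m_1(n^{(1)}),\,m_2(n^{(2)}),\,m_1(n^{(3)})/\ell\big)\in\Pi:=\Omega_2\times\Omega_1\times\Omega_2\times\Omega_1'.\]
Its \emph{end} and \emph{output} are the start and input of the reversed chain. We call the four factors of $\Pi$ blocks $0,1,2,3$. Note that $n^{(j)}$ is determined by the start together with blocks $0,\ldots,j$ of the input.

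By the Cauchy--Schwarz inequality and \eqref{eq-alpha}, at least $\abs{Y}^2/\abs{V_1}\geq\alpha^2\abs{V_2}\abs{\Omega_1}\abs{\Omega_2}$ pairs $(n^{(0)},n^{(1)})$ have $d_1(n^{(0)})=d_1(n^{(1)})$. Classify these pairs by the label of $n^{(0)}$ and the value of $d_2(n^{(1)})$. A second application of Cauchy--Schwarz shows that the number of chains is at least
\begin{equation}\label{eq-chains}
\frac{(\alpha^2\abs{V_2}\abs{\Omega_1}\abs{\Omega_2})^2}{\abs{\mathcal{P}}\abs{V_2}}=\alpha^4\abs{V_2}\abs{\Pi}.
\end{equation}
A chain with label $\ell$ and middle terms $n=n^{(1)}$, $n'=n^{(2)}$ is \emph{good} if
\begin{equation}\label{eq-good}
\ell\mid n_1n_2n_1'n_2'(\kappa_nn_2-\kappa_{n'}n_2'),
\end{equation}
and \emph{bad} otherwise. The reverse of a bad chain is bad.

\begin{lemma}\label{lem-bad}
Fewer than $\frac12\alpha^4\abs{V_2}\abs{\Pi}$ chains are bad.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-inv}, assuming Lemma~\ref{lem-bad}]
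A triple $(n,n',\ell)$ arises from at most $\abs{\Omega_1'}^2$ chains. So by \eqref{eq-chains} at least $\frac12\alpha^4\abs{V_2}\abs{\Omega_2}^2\abs{\mathcal{P}}$ triples arise from good chains. By \eqref{eq-alpha} we can fix an $n$ which begins at least $\frac12\alpha^4\abs{\Omega_2}\abs{\mathcal{P}}$ of them. There are then at least $\frac15\alpha^4\abs{\Omega_2}$ elements $n'\neq n$, all with $d_2(n')=d_2(n)$, for each of which \eqref{eq-good} holds for at least $\frac14\alpha^4\abs{\mathcal{P}}$ primes $\ell\in\mathcal{P}\cap\mathcal{U}_1(Y)$.

For such an $n'$, define $\tau\in\bbq^2$ by $\tau\cdot v_n=\theta_n$ and $\tau\cdot v_{n'}=\theta_{n'}$. As $n_1n_2\theta_n$ and $n_1'n_2'\theta_{n'}$ are integers, Cramer's rule shows that $\tau_1$ and $\tau_2$ have height at most $N^4$. We have $\kappa_n=(t-\tau)\cdot v_n$, and likewise for $n'$, so
\[\kappa_nn_2-\kappa_{n'}n_2'=(t_1-\tau_1)\frac{\Delta(n'-n)}{n_1n_1'}.\]
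Hence all but $O(L)$ of the primes satisfying \eqref{eq-good} have $t_1\equiv\tau_1\pmod\ell$. A subset of $\mathcal{P}_{i,j}$ of relative size $\epsilon$ has $\mu\gg\epsilon/\log z$, so $\tau_1$ is $(4C+5)$-popular for $t_1$ on $\mathcal{U}_1(Y)$.

By Lemma~\ref{lem-pop}, at least $L^{-8C-11}\abs{\Omega_2}$ of these $n'$ give the same $\tau_1$. They also give the same $\tau_2$, because $\tau\cdot v_n=\theta_n$. Their points $m_2(n')\in\Omega_2$ are distinct, so the first coordinates of these points make up a proportion at least $L^{-8C-11}$ of $\mathcal{P}_{2,1}$. By \eqref{eq-obs} we have $t_2\equiv\tau_2$ modulo all but $O(L)$ of these primes. So $\tau_2$ is $(8C+12)$-popular for $t_2$ on $\mathcal{U}_2(Y)$. As $8C+12\leq10C$, the proof is complete.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-bad}}
Suppose that the lemma is false, and put
\[\rho=4k-1,\qquad J=\lceil L^{1/10}\rceil,\qquad T=\lceil L^{1/5}\rceil,\qquad D=\alpha^4J^\rho.\]

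\emph{States and moves.} The set $\Pi$ is a product of $\rho$ sets of primes. An \emph{array} is a $\rho\times J$ matrix $\beta$ whose $a$th row has entries in the $a$th of these sets. Each $\mathbf{j}\in\{1,\ldots,J\}^\rho$ selects one entry from every row, giving a point $\beta(\mathbf{j})\in\Pi$.

A \emph{state} is a pair $(d,\beta)$ with $d\in V_2$ and $\beta$ an array. A \emph{move} from this state is a vector $\mathbf{j}$ for which there is a bad chain, necessarily unique, with start $d$ and input $\beta(\mathbf{j})$. The move leads to $(d',\beta')$, where $d'$ is the end of the chain and $\beta'$ is obtained by overwriting the selected entries with its output. The same vector $\mathbf{j}$ is then a move from $(d',\beta')$ back to $(d,\beta)$, so moves are reversible. There are $\abs{V_2}\abs{\Pi}^J$ states, and each bad chain gives $J^\rho\abs{\Pi}^{J-1}$ moves. The average number of moves from a state is therefore at least $D/2$.

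\emph{New primes.} The \emph{new primes} of a move at stages $0,1,2,3$ are the prime factors of $m_1(n^{(0)})$, $m_2(n^{(1)})$, $m_1(n^{(2)})$, $m_2(n^{(3)})$ respectively. Together these are its label and the entries of its output. Call a state \emph{crowded} if, for some $j$, it has two moves which agree in the blocks before $j$, differ in block $j$, and share a new prime $w$ at stage $j$.

In this situation let $n$ and $\tilde n$ be the terms of index $j$ in the two chains, and let $i=2$ if $j$ is even and $i=1$ if $j$ is odd. Then $d_i(n)=d_i(\tilde n)$, and if $j=3$ the labels agree as well. Since $w$ divides $n_{3-i}$ and $\tilde n_{3-i}$, we have $n_i\equiv\tilde n_i\not\equiv0\pmod w$. So the products of the entries selected by the two moves in block $j$ are congruent and non-zero modulo $w$.

Fix $d$, $j$ and the two vectors, and choose $\beta$ uniformly at random. Reveal all of $\beta$ except for one entry in block $j$ which is selected by the second vector but not the first. This determines the first chain, if there is one, and leaves at most $k$ choices of $w>y$. For each of these the hidden entry is confined to at most one class modulo $w$. If it ranges over the primes in $(P,2P]$, this has probability $\ll(P/w+1)(\log P)/P\ll(\log z)/y$. Summing over $j$ and the $J^{2\rho}$ pairs of vectors, we see that a proportion at most $y^{-1/2}$ of the states are crowded.

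Every block has at least $k-1$ rows, and $J^{k-1}\geq L^{499}$ while $\alpha^{-4}\leq L^{444}$. So from a state which is not crowded, the number of moves having a given new prime is at most
\begin{equation}\label{eq-few}
4J^{\rho-k+1}\leq D/L^2.
\end{equation}

Delete the crowded states, with all moves to and from them. This removes at most $2y^{-1/2}J^\rho=o(D)$ times as many moves as there were states. Then repeatedly delete any state with fewer than $D/8$ remaining moves. By reversibility each such deletion removes fewer than $D/4$ moves, so some states survive. From now on we use only surviving states and moves.

\emph{Fresh walks.} Fix a state $(d_0,\beta_0)$, and consider walks of at most $T$ moves starting there. The \emph{primes of} a walk are the entries of $\beta_0$ and the new primes of its moves. Counted with multiplicity, they number at most $\rho J+4kT\leq L^{1/4}$. Call a walk \emph{fresh} if no new prime of any move is a prime of the part of the walk preceding that move. By \eqref{eq-few} there are at least $(D/16)^T$ fresh walks of length $T$.

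\emph{A telescoping identity.} Let $[\beta]$ be the product of the entries of $\beta$, and call $W=d[\beta]$ the \emph{weight} of $(d,\beta)$. For a move from $(d,\beta)$ to a state $(d',\beta')$ of weight $W'$, put
\[b_0=\frac{[\beta]}{m_2(n^{(0)})},\quad b_1=b_0\frac{m_1(n^{(0)})}{m_1(n^{(1)})},\quad b_2=b_1\frac{m_2(n^{(1)})}{m_2(n^{(2)})},\quad b_3=b_2\frac{m_1(n^{(2)})}{m_1(n^{(3)})}.\]
These are integers. Indeed $b_0$ and $b_3=[\beta']/m_2(n^{(3)})$ are products of entries of $\beta$ and of the output, and each of $b_1$ and $b_2$ is such a product times the label. By the definition of a chain,
\begin{gather*}
b_0n_1^{(0)}=b_1n_1^{(1)},\qquad b_1n_2^{(1)}=b_2n_2^{(2)},\qquad b_2n_1^{(2)}=b_3n_1^{(3)},\\
b_0n_2^{(0)}=W,\qquad b_3n_2^{(3)}=W'.
\end{gather*}
It follows that
\begin{equation}\label{eq-tel}
\sum_{j=0}^3\frac{(-1)^j}{b_j}v_{n^{(j)}}=\brac{0,\frac1W-\frac1{W'}}
\end{equation}
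and that $W'-W=\Delta(b_3-b_2+b_1-b_0)\ll(2z)^{\rho J}$.

The final weight of a walk therefore takes at most $\exp(L^{1/10+o(1)})\leq2^T$ values. So some $(D/32)^T$ or more fresh walks of length $T$ have the same final weight. Let $\pi_0$ be one of these. By \eqref{eq-few}, at most $(D/L)^T$ walks of length $T$ have all their labels among the primes of $\pi_0$. Hence there is a fresh walk $\pi$ with the same final weight as $\pi_0$, containing a move whose label $\ell$ is not a prime of $\pi_0$. Call this the \emph{special} move.

\emph{The contradiction.} Sum \eqref{eq-tel} along $\pi$ and along $\pi_0$, and subtract. We obtain a relation $\sum\pm v_n/b=0$ with $8T$ terms. Taking the scalar product with $t$ gives
\[\sum\pm\frac{\kappa_n}b=-\sum\pm\frac{\theta_n}b.\]
Every $b$ divides the product $M$ of the primes of the two walks, taken with multiplicity, and $M\leq\exp(L^{1/4+o(1)})$. So the left-hand side is a multiple of $1/M$, while the right-hand side has absolute value at most $8T\exp(-L^{1/3})<1/M$. Therefore $\sum\pm\kappa_n/b=0$.

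The prime $\ell$ is not in the output of the special move. Indeed $m_1(n^{(0)})$ is square-free, $\ell\nmid n_2^{(1)}n_1^{(2)}$ because the chain is bad, and $\ell\nmid n_2^{(3)}$ because $\ell\mid n_1^{(3)}$. By freshness and the choice of $\pi$, the prime $\ell$ is not an entry of $\beta_0$, nor a new prime of any other move of either walk. So among all the denominators $b$, it divides only the $b_1$ and $b_2$ of the special move.

Writing $n$ and $n'$ for the middle terms of that move, we conclude that the denominator of $\kappa_n/b_1-\kappa_{n'}/b_2$ is coprime to $\ell$. Multiplying by $b_1n_2=b_2n_2'$, which is a multiple of $\ell$, gives $\ell\mid\kappa_nn_2-\kappa_{n'}n_2'$. So the chain of the special move is good, a contradiction.\qed

\section{Number theoretic ingredients}\label{sec-nt}

Both remaining lemmas follow from the standard upper bound sieve \cite[Theorem 2.2]{HaRi}, which we use in the following form. If $\nu(\ell)\in\{0,1,2\}$ residue classes modulo each prime $5\leq\ell\leq M$ are removed from an interval of length $M\geq2$, then $O(M\exp(-\sum\nu(\ell)/\ell))$ integers remain.

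\subsection{Shifted primes avoiding a set of primes}
\begin{proof}[Proof of Lemma~\ref{lem-sieve}]
Write $n=dm+h_i$, so that $m$ lies in an interval of length $N/d\geq N^{1/2}$. For each prime $5\leq\ell\leq N^{1/2}$ not dividing $dh_i$, remove the class with $\ell\mid dm+h_i$. If $\ell\in\mathcal{Q}$, also remove the class $m\equiv0$, which is a different one. By Mertens' estimate $\sum\nu(\ell)/\ell=\log L+\mu(\mathcal{Q})+O(1)$, and the lemma follows.
\end{proof}

\subsection{Regular primes}
The treatment of (R1) is the argument of Erd\H{o}s \cite{Er}, also used in \cite[Lemma 1]{Bl2}.

\begin{proof}[Proof of Lemma~\ref{lem-reg}]
Suppose that $n_i=aw$ with $w>N/K$ prime, so that $a\leq3K$. For fixed $a$, sieve $w$ by the two classes with $\ell\mid w(aw+h_i)$, for the primes $5\leq\ell\leq N^{1/2}$ not dividing $ah_i$. The number of such primes $n$ is
\[\ll\sum_{a\leq3K}\brac{\frac a{\phi(a)}}^2\frac N{aL^2}\ll\frac{N\log K}{L^2}=\frac N{L^{5/4}}.\]
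If instead $n_i$ is divisible by a higher prime power exceeding $N/K$, then it has a square factor exceeding $N^{1/2}$, and there are $O(N^{3/4})$ such $n$. This deals with (R1).

The integers up to $3N$ have $O(NL)$ divisors in total, so (R2) fails for $O(N/L^2)$ values of $n$.

Finally let $y_j=\exp((\log L)^{3j})$, so that $y=y_1$ and $z=y_{k+2}$. If (R3) fails then, for some $i$ and some $1\leq j\leq k+1$, the number $n_i$ has no prime factor in $(y_j,y_{j+1}]$. The primes in this interval have $\mu=3\log\log L+O(1)$. By Lemma~\ref{lem-sieve}, this happens for $O(N/(L(\log L)^3))$ primes $n$.
\end{proof}

\end{document}
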